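\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}

\begin{document}
\title[Three-dimensional CR Yamabe Solitons]{Short Proofs of the Structure Theorems for Three-dimensional CR Yamabe Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 53C25, 53D10}
\keywords{CR Yamabe soliton, Bianchi identity, CR Paneitz operator, commuting flows.}

\begin{abstract}
We give short proofs of the three theorems of Cao, Chang and Chen on three-dimensional CR Yamabe solitons. In the closed case, constancy of the Tanaka-Webster curvature follows from the Bianchi identity by integration by parts, and the torsion is shown to vanish under their hypotheses on the potential, with no assumption on the $Q$-curvature. In the complete torsion-free case, three commuting flows act transitively on the regular set of the potential, and the diffeomorphism type is read off from this action. The argument also shows that critical surfaces and the manifold $\mathbb{S}^2\times\R$ never occur.
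\end{abstract}

\maketitle

\section{Introduction}

Solitons are the solutions of a geometric flow that move only by scaling and by diffeomorphisms, and they are the expected models of its singularities. For the CR Yamabe flow $\partial_t\theta=-2W\theta$ in dimension three, they were studied by H.-D. Cao, S.-C. Chang and C.-W. Chen \cite{ccc}. The purpose of this paper is to prove the theorems of \cite{ccc} by simpler means. All manifolds are connected and without boundary, and the notation is recalled in Section 2.

\begin{definition}
A \emph{CR Yamabe soliton} $(M^3,J,\theta,f,\mu)$ is a pseudohermitian $3$-manifold with a smooth real function $f$ and a constant $\mu$ satisfying
\begin{equation}\label{sol}
W+\tfrac12 f_0=\mu,\qquad f_{11}+iA_{11}f=0.
\end{equation}
\end{definition}

By Lemma \ref{contact}, this says that $W\theta+\frac12L_X\theta=\mu\theta$ and $L_XJ=0$, where $X$ is the contact vector field with $\theta(X)=f$. We begin with closed solitons.

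\begin{theorem}[{\cite[Theorem 1.1]{ccc}}]\label{A}
On a closed three-dimensional CR Yamabe soliton, $f_0=0$ and $W=\mu$.
\end{theorem}

The proof in \cite{ccc} derives a Harnack identity by commuting fourth derivatives of $f$, and then integrates it. P. T. Ho \cite{ho} found a shorter proof, valid in all dimensions. It uses the evolution equations of $W$ and of the volume form, the monotonicity of the CR Yamabe functional along the flow, and the invariance of this functional along a self-similar solution. Our proof consists of two displayed lines. It uses no flow, no transformation law for $W$, and no commutation of derivatives.

\begin{theorem}\label{B}
Let $(M^3,J,\theta,f,\mu)$ be a closed CR Yamabe soliton. If $f$ has no zeros and $P_0f=0$, where $P_0$ is the CR Paneitz operator, then $f$ is constant and the torsion vanishes.
\end{theorem}

In \cite[Theorem 1.2]{ccc} the torsion is shown to vanish under the further assumption that $[\theta]$ contains a contact form of zero $Q$-curvature, and it is conjectured there that this assumption is unnecessary. It can also be removed by Takeuchi's existence theorem for such forms on embeddable CR manifolds \cite{tak}, since $\theta/|f|$ is torsion-free. Our proof is a direct computation.

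We turn next to complete solitons. As in \cite{ccc}, completeness refers to the Carnot-Carath\'eodory distance, and a function is \emph{isoparametric} if its Laplacian and the length of its gradient are constant on each of its level sets.

\begin{definition}
A \emph{pseudo-gradient CR Yamabe soliton} $(M^3,J,\theta,\varphi,\mu)$ is a pseudohermitian $3$-manifold with a smooth real function $\varphi$ and a constant $\mu$ satisfying
\begin{equation}\label{pg}
W+\tfrac12\Delta_b\varphi=\mu,\qquad \varphi_{11}=0,\qquad \varphi_0=0.
\end{equation}
It is \emph{non-trivial} if $\varphi$ is not constant.
\end{definition}

\begin{theorem}\label{E}
Let $(M^3,J,\theta,\varphi,\mu)$ be a complete non-trivial pseudo-gradient CR Yamabe soliton with vanishing torsion. Then $\varphi$ is isoparametric for every Webster metric, and its critical set consists of at most two curves, each a properly embedded Reeb orbit. Moreover,

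(i) if there is no critical curve, then $M$ is diffeomorphic to $\R^3$, $\mathbb{S}^1\times\R^2$ or $\mathbb{T}^2\times\R$;

(ii) if there is one, then $M$ is diffeomorphic to $\R^3$ or to $\mathbb{S}^1\times\R^2$, the latter being $\mathbb{T}^2\times[0,\infty)$ with $\mathbb{T}^2\times\{0\}$ collapsed to the critical circle;

(iii) if there are two, then $M$ is diffeomorphic to $\mathbb{S}^3$ or to a lens space $L(p,q)$, $1\le q<p$.
\end{theorem}

This contains \cite[Theorem 1.3]{ccc}, which allows in addition critical surfaces and, in case (iii), the manifold $\mathbb{S}^2\times\R$. We also recover the following consequence from \cite{ccc}.

\begin{corollary}\label{F}
If the soliton in Theorem \ref{E} is simply connected, and $W>\mu$ everywhere or $W<\mu$ everywhere, then $M$ is diffeomorphic to $\R^3$.
\end{corollary}

The proof of the structure theorem in \cite{ccc} rests on a conservation law, the Ricci tensor of the Webster metric, the Gauss equation for the level surfaces, Wang's theory of isoparametric functions \cite{wang}, and the parity of the first Betti number of a closed torsion-free manifold. We need none of these. Curvature does not enter at all, and the first equation of \eqref{pg} is not used. Instead, the Reeb field, the contact field of $\varphi$ and a multiple of $\nabla_b\varphi$ commute, and the regular set of $\varphi$ is a single orbit of the resulting $\R^3$-action.

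\begin{remark}
The ideas we use have the following sources.

(i) The identity $\int_M fW_0\,dV=0$ behind Theorem \ref{A} is a form of the CR Kazdan-Warner identity (cf. Cheng \cite{cheng}). Deriving such identities from the Bianchi identity is the method of Bourguignon and Ezin \cite{be}. The integration by parts \eqref{key} already occurs in the proof of \cite[Theorem 1.2]{ccc}, where only its imaginary part is used; we use its real part.

(ii) Identifying a level set with an orbit of commuting flows is the Liouville-Arnold argument \cite[\S49]{arnold}. Case (iii) of Theorem \ref{E} parallels Lerman's classification of compact contact toric $3$-manifolds \cite{lerman}. Our Killing field is the analogue of the field $J\nabla\varphi$ on a two-dimensional gradient Ricci soliton (see \cite{clt}), and Lemma \ref{crit} adapts Kobayashi's description of the zeros of a Killing field \cite{kob}.

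(iii) For steady solitons of nonnegative transverse curvature, including higher dimensions, see the recent work of Chang, Tie and Zhou \cite{ctz}, which proceeds through the space of Reeb orbits.
\end{remark}

Section 2 fixes the notation. Closed solitons are treated in Section 3. In Section 4 we construct the $\R^3$-action, and in Section 5 we deduce Theorem \ref{E}. Two standard facts about isometric flows are proved in the Appendix.

\section{Preliminaries}

We follow the conventions of \cite{ccc, lee}. Let $\xi=\ker\theta$, let $\T$ be the Reeb field, and let $\{\T,Z_1,Z_{\bar1}\}$ be a local frame with $JZ_1=iZ_1$ whose dual coframe satisfies $d\theta=i\theta^1\wedge\theta^{\bar1}$. The imaginary connection form $\theta_1{}^1$, the torsion $A_{11}$ and the Tanaka-Webster curvature $W$ are defined by
\begin{align*}
d\theta^1&=\theta^1\wedge\theta_1{}^1+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\\
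d\theta_1{}^1&=W\theta^1\wedge\theta^{\bar1}+A_{11,\bar1}\,\theta^1\wedge\theta-A_{\bar1\bar1,1}\,\theta^{\bar1}\wedge\theta .
\end{align*}
The subscripts $0,1,\bar1$ denote covariant derivatives along $\T,Z_1,Z_{\bar1}$. The exterior derivative of the second equation is the Bianchi identity
\begin{equation}\label{bianchi}
W_0=2\,\mathrm{Re}\,A_{11,\bar1\bar1}.
\end{equation}
For a real function $u$ we have $u_{1\bar1}-u_{\bar11}=iu_0$, and we write
\begin{gather*}
\nabla_bu=u_{\bar1}Z_1+u_1Z_{\bar1},\qquad \Delta_bu=u_{1\bar1}+u_{\bar11},\\
P_1u=u_{\bar111}+iA_{11}u_{\bar1},\qquad P_0u=2\,\mathrm{Re}\,(P_1u)_{\bar1}.
\end{gather*}
Put $dV=\theta\wedge d\theta$. If $M$ is closed, Stokes' theorem applied to $u\,d\theta$ and $\sigma_1\theta^1\wedge\theta$ gives $\int_Mu_0\,dV=\int_M\sigma_{1,\bar1}\,dV=0$. So we may integrate by parts in each index.

The \emph{Webster metrics} are $\frac12d\theta(\cdot,J\cdot)+\lambda^{-2}\theta^2$, where $\lambda>0$ and $J\T=0$. We fix any one of them and call it $g$. The \emph{Carnot-Carath\'eodory distance} $d_c$ is the infimum of the lengths, measured by $d\theta(\cdot,J\cdot)$, of Legendrian curves, that is, curves tangent to $\xi$. By Chow's theorem it is finite and induces the topology of $M$.

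We include the proof of the classical formula for contact vector fields (see \cite{cl}).

\begin{lemma}\label{contact}
For a real function $u$, let
\[
X_u=u\T+J\nabla_bu=u\T+iu_{\bar1}Z_1-iu_1Z_{\bar1}.
\]
Then $L_{X_u}\theta=u_0\theta$, and the local flow of $X_u$ preserves $J$ on $\xi$ if and only if $u_{11}+iA_{11}u=0$.
\end{lemma}

\begin{proof}
Cartan's formula and the structure equations give
\begin{align*}
L_{X_u}\theta&=du-u_1\theta^1-u_{\bar1}\theta^{\bar1}=u_0\theta,\\
L_{X_u}\theta^1&\equiv i(du_{\bar1}+u_{\bar1}\theta_1{}^1)+uA_{\bar1\bar1}\theta^{\bar1}
\equiv i(u_{\bar1\bar1}-iA_{\bar1\bar1}u)\theta^{\bar1}\pmod{\theta,\theta^1}.
\end{align*}
The flow preserves $J$ exactly when it preserves the span of $\theta$ and $\theta^1$.
\end{proof}

\section{Closed CR Yamabe Solitons}

\textbf{The Proof of Theorem \ref{A}:}

\begin{proof}
The conjugate of the second equation in \eqref{sol} is $f_{\bar1\bar1}=iA_{\bar1\bar1}f$, so
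\begin{equation}\label{key}
\int_MfA_{11,\bar1\bar1}\,dV=\int_Mf_{\bar1\bar1}A_{11}\,dV=i\int_Mf|A_{11}|^2\,dV .
\end{equation}
This number is purely imaginary, so $\int_MfW_0\,dV=0$ by \eqref{bianchi}. The first equation in \eqref{sol} gives $f_{00}=-2W_0$, and therefore
\[
\int_Mf_0^2\,dV=-\int_Mff_{00}\,dV=2\int_MfW_0\,dV=0.\qedhere
\]
\end{proof}

\textbf{The Proof of Theorem \ref{B}:}

\begin{proof}
By Theorem \ref{A}, $f_{1\bar1}=f_{\bar11}$ is real. Consider the real function
\[
v=f_{\bar11}-\frac{f_1f_{\bar1}}{f}=f\Big(\frac{f_{\bar1}}{f}\Big)_1 .
\]
Since $f_{11}=-iA_{11}f$, we have $(fv)_1=ff_{\bar111}-f_{11}f_{\bar1}=fP_1f$. Hence
\[
\int_Mf(P_1f)_{\bar1}\,dV=-\int_M\frac{f_{\bar1}}{f}\,(fv)_1\,dV=\int_Mv^2\,dV .
\]
The real part of the left side is $\frac12\int_MfP_0f\,dV=0$, so $v=0$. Integrating $v$ gives $\int_M|f_1|^2f^{-1}\,dV=0$. As $f$ has a fixed sign, $f_1=0$. Thus $f$ is a non-zero constant, and $A_{11}=0$ by \eqref{sol}.
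\end{proof}

\section{Commuting Flows on Pseudo-Gradient CR Yamabe Solitons}

In this section and the next, $(M,d_c)$ is complete, $A_{11}=0$, and $\varphi$ is any non-constant real function with $\varphi_{11}=\varphi_0=0$. We put
\[
X=\varphi\T+J\nabla_b\varphi,\qquad C=\{d\varphi=0\}=\{\nabla_b\varphi=0\}.
\]
By Lemma \ref{contact} with $u=1$ and $u=\varphi$, the fields $\T$ and $X$ preserve $\theta$ and $J$. So they are Killing fields of $g$, and they are complete (Lemma \ref{complete}). They commute, because a field preserving $\theta$ preserves its Reeb field, and clearly $\T\varphi=X\varphi=0$. Thus \emph{$\T$ and $X$ generate an action of $\R^2$ preserving $\theta$, $J$, $g$ and $\varphi$.}

\begin{lemma}\label{crit}
The set $C$ is empty or a properly embedded one-dimensional submanifold whose components are Reeb orbits. If $p\in C$ and $c=\varphi(p)$, then the flow of $X-c\T$ fixes $p$ and rotates the normal plane $\xi_p$ with non-zero angular speed.
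\end{lemma}

\begin{proof}
The Killing field
\[
X-c\T=(\varphi-c)\T+J\nabla_b\varphi
\]
vanishes at $p$, but not identically, since $\varphi$ is not constant. A Killing field is determined by its $1$-jet at a point. So its linearization at $p$ is a non-zero skew endomorphism of a three-dimensional space, and has rank two. As $\varphi-c$ vanishes to second order at $p$, this endomorphism is also the linearization of $J\nabla_b\varphi$, and its image is therefore $\xi_p$. This proves the last assertion. It also shows that the section $J\nabla_b\varphi$ of the plane bundle $\xi$ is transverse to the zero section, so its zero set $C$ is a properly embedded curve. Finally, $C$ is invariant under the flow of the nowhere vanishing field $\T$, so its components are Reeb orbits.
\end{proof}

Let $a=\inf\varphi$ and $b=\sup\varphi$, possibly infinite.

\begin{lemma}\label{product}
We have $M\setminus C=\{a<\varphi<b\}$. There are a discrete subgroup $\Gamma\subset\R^2$ and an $\R^2$-equivariant diffeomorphism
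\[
M\setminus C\cong(\R^2/\Gamma)\times(a,b)
\]
under which $\varphi$ is the second projection.
\end{lemma}

\begin{proof}
The field $N=\nabla_b\varphi/(1+|\nabla_b\varphi|^2)$ is tangent to $\xi$ and bounded, so it is complete. It is invariant under the $\R^2$-action. Hence $\T,X,N$ generate an action of $\R^3$, which preserves $C$. Off $C$ the three fields are linearly independent, so the orbits there are open. Since $C$ has codimension two, $M\setminus C$ is connected and dense. It is therefore a single orbit $\R^3/\Gamma$, with $\Gamma$ discrete.

As $\T\varphi=X\varphi=0$ and $N\varphi>0$, the lift of $\varphi$ to $\R^3$ is a function of the third coordinate alone, with positive derivative. So $\Gamma\subset\R^2\times\{0\}$, and we may take $\varphi$ as the third coordinate. Its range is an open interval, which is $(a,b)$ by density.

On $M\setminus C$ the invariant function $|\nabla_b\varphi|$ equals $\beta(\varphi)$ for a positive continuous function $\beta$ on $(a,b)$. By density this equality holds on all of $\{a<\varphi<b\}$, so that set contains no critical point.
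\end{proof}

\section{The Diffeomorphism Types of Pseudo-Gradient CR Yamabe Solitons}

It remains to see how $C=\{\varphi=a\}\cup\{\varphi=b\}$ is attached to this product. Let $D^2$ be the closed disc.

\begin{lemma}\label{cap}
If $\{\varphi=a\}$ is non-empty, it is a single Reeb orbit $\gamma$, and
\[
\{\varphi<b\}\cong\gamma\times\R^2,\qquad \{\varphi\le c\}\cong\gamma\times D^2\quad(a<c<b),
\]
where the meridians $\{p\}\times\partial D^2$ correspond to orbits of $X-a\T$. The same statement holds with the roles of $a$ and $b$ exchanged and the inequalities reversed.
\end{lemma}

\begin{proof}
Let $\gamma$ be a component of $C$ on which $\varphi=a$. The Reeb flow is isometric and transitive on $\gamma$, so $\gamma$ has a tubular neighborhood of constant radius $\varepsilon$ (Lemma \ref{tube}). For $0<r\le\varepsilon$, let $S_r$ be the image under $\exp$ of the normal vectors of length $r$. The $\R^2$-action is transitive on these vectors, because $\T$ moves along $\gamma$ and $X-a\T$ rotates the normal planes. So the surface $S_r$ is an orbit. By Lemma \ref{product}, it is an \emph{entire} level set $\{\varphi=c(r)\}$ with $a<c(r)<b$.

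The function $c(r)$ is continuous and injective, and tends to $a$ as $r\to0$. Hence it is increasing, and
\[
\{a<\varphi\le c(r)\}=\bigcup_{0<s\le r}S_s .
\]
Since $M\setminus C$ is dense, each point of $\{\varphi=a\}$ lies in the closure of this set for every $r$. So it has distance zero from the closed set $\gamma$, and $\{\varphi=a\}=\gamma$.

Thus $\{\varphi\le c(\varepsilon)\}$ is the closed tube about $\gamma$. It is diffeomorphic to $\gamma\times D^2$, since the normal bundle $\xi|_\gamma$ is oriented, and its meridians are orbits of $X-a\T$. Now stretch the interval factor in Lemma \ref{product} by a diffeomorphism that is the identity near $a$. This carries the closed tube equivariantly onto any $\{\varphi\le c\}$, and another such stretching carries the open tube onto $\{\varphi<b\}$. For the last statement, replace $\varphi$ by $-\varphi$.
\end{proof}

\textbf{The Proof of Theorem \ref{E}:}

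\begin{proof}
By Lemmas \ref{product} and \ref{cap}, every level set of $\varphi$ is one orbit of a group of isometries preserving $\varphi$. So $\varphi$ is isoparametric. By the same lemmas, $C$ consists of at most two Reeb orbits.

\smallskip
\underline{Case 1}. $C$ is empty. Then $M\cong(\R^2/\Gamma)\times\R$. This is $\R^3$, $\mathbb{S}^1\times\R^2$ or $\mathbb{T}^2\times\R$, according as $\Gamma$ has rank $0$, $1$ or $2$.

\smallskip
\underline{Case 2}. $C$ is one curve $\gamma$. Then $M\cong\gamma\times\R^2$ by Lemma \ref{cap}, and $\gamma$ is a line or a circle. In the second case, polar coordinates on $\R^2$ give the description in (ii).

\smallskip
\underline{Case 3}. $C$ consists of two curves $\gamma_a$ and $\gamma_b$. For $a<c<b$, the manifold $M$ is the union of $\gamma_a\times D^2$ and $\gamma_b\times D^2$ along $\Sigma=\{\varphi=c\}\cong\R^2/\Gamma$. Their meridians are closed orbits of $X-a\T$ and $X-b\T$. So they represent elements of $\Gamma=H_1(\Sigma;\mathbb{Z})$ that are non-zero multiples of these two generators of the action. Since $a\ne b$, the two elements are linearly independent. Hence $\Sigma$ is a torus, both curves are circles, and the meridians have intersection number $\pm p$ with $p\ge1$. Two solid tori glued in this way form $\mathbb{S}^3$ if $p=1$, and a lens space $L(p,q)$ with $1\le q<p$ otherwise \cite[Chapter 9]{rolfsen}.
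\end{proof}

\textbf{The Proof of Corollary \ref{F}:}

\begin{proof}
The function $\Delta_b\varphi=2(\mu-W)$ has a strict sign, so $M$ is not closed. The only simply connected manifold in (i) and (ii) is $\R^3$.
\end{proof}

\section{Appendix}

For completeness we prove the two standard facts used in Sections 4 and 5.

\begin{lemma}\label{complete}
If $(M,d_c)$ is complete, then every vector field whose local flow $\Phi_t$ preserves $\theta$ and $J$ is complete.
\end{lemma}

\begin{proof}
Closed bounded subsets of a complete, locally compact length space are compact \cite[\S2.5]{bbi}. Fix $p$ and $\tau>0$ such that $\Phi_t(p)$ is defined for $|t|\le\tau$. Join $p$ to an arbitrary point by a Legendrian curve $\sigma$, of length $\ell$ say. As long as $|t|\le\tau$ and $\Phi_t$ is defined on $\sigma$, the curve $\Phi_t\circ\sigma$ is Legendrian of length $\ell$. So it stays in the closed $\ell$-neighborhood of $\{\Phi_t(p):|t|\le\tau\}$, which is compact. Hence $\Phi_t$ is defined on $\sigma$ for all $|t|\le\tau$. Thus one existence time serves for all points of $M$.
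\end{proof}

\begin{lemma}\label{tube}
Let $\gamma$ be an embedded orbit of a group of isometries of a Riemannian manifold. For small $\varepsilon>0$, the map $\exp$ embeds the normal vectors to $\gamma$ of length at most $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $p\in\gamma$. By the inverse function theorem, for small $\delta$ the map $\exp$ is an injective local diffeomorphism on the normal vectors of length less than $\delta$ based within distance $2\delta$ of $p$. By homogeneity, it is defined and a local diffeomorphism on all normal vectors of length less than $\delta$. If two of these have the same image, move them by an isometry so that one is based at $p$. The other is then based within $2\delta$ of $p$, so they are equal. Any $\varepsilon<\delta$ will do.
\end{proof}

\end{document}
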